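\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{{\rm H}}
\newcommand{\TT}{{\rm TT}}
\newcommand{\EH}{{\rm EH}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\title{Conformal instability and positive action\\ in nonlocal quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, without expanding in the metric, when a ghost-free and power-counting renormalizable nonlocal gravity can have a Euclidean action bounded from below. The standard asymptotically polynomial theories cannot. Contrary to an earlier claim, no gauge choice removes their negative modes, and their full action is unbounded near every metric, even at fixed volume and bounded curvature. In general, a bounded action requires a scalar mode with $m^2<-D\kappa$, where $\kappa$ is the sectional curvature of the $D$-dimensional vacuum. In Minkowski and de Sitter spacetime this is a tachyon. In anti-de Sitter spacetime it need not be, and the bound is sharp. For every $D\geq3$ and every $0\leq m^2<D|\kappa|$, we construct a power-counting super-renormalizable theory which propagates only the graviton and a non-ghost scalar of mass $m$, and whose action is non-negative for all metrics on all closed manifolds. Its weight is dominated by a convergent Gaussian in every conformal class, and its Einstein vacua are global minima in their conformal classes.
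\end{abstract}

\tableofcontents

\section{Introduction}

Many approaches to quantum gravity rely on a sum over Riemannian metrics, and all of them must cope with the fact that the Einstein action can be lowered without limit by a conformal transformation. One may rotate the conformal factor into the complex plane \cite{GHP}, derive the contour or the measure from a canonical or Lorentzian formulation \cite{Sch,MM,DL,Mar}, or change the action \cite{Tom84,Hor,Wet,BR}. The question is still debated. Imposing the gravitational constraints does not bound the action \cite{HMS}, while in Einstein--Cartan gravity a bound has recently been obtained along conformal rescalings at fixed connection \cite{AIM}. Changing the action is the most direct remedy, but the known examples have a price. Fourth-order gravity can be positive and renormalizable but has a spin-2 ghost \cite{Ste}, and a correction built from $R$ alone does not improve the spin-2 propagator.

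Nonlocal quantum gravity was designed to be renormalizable and ghost-free at once \cite{Kuz,Tom97,Mod,BGKM,MR}, so it is natural to ask whether it can also be conformally stable. Calcagni and Modesto \cite{CM} formulated its path integral and argued that, in perturbation theory around flat space, the instability is removed by suitable gauge choices. They left the non-perturbative problem open, suggesting that it reduces to the one of Einstein gravity.

Here we decide, at the non-perturbative level and for all three signs of the vacuum curvature, whether such a theory can have an action bounded from below. We work in $D\geq3$ dimensions with the Euclidean action $S=(M_{\rm Pl}^2/2)\,I$, where
\be\label{act}
I[g]=\int d^Dx\sqrt g\,\Big[2\Lambda-R+rF_0(\Delta)r+E_{\mu\nu}F_2(\Delta)E^{\mu\nu}+W_{\mu\nu\rho\tau}F_4(\Delta)W^{\mu\nu\rho\tau}+V\Big].
\ee
Here $\Delta=-\nabla^\mu\nabla_\mu$, $E$ is the traceless Ricci tensor, $W$ is the Weyl tensor and
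\be
r=R-\bar R\,,\qquad \bar R=D(D-1)\kappa\,,\qquad 2\Lambda=(D-1)(D-2)\kappa\,.
\ee
The form factors $F_i$ are entire functions, real on the real axis. The potential $V$ is a polynomial in $r$, $E$, $W$ and their covariant derivatives, with at least three such factors in each term. We call $I_\EH$ the integral of the first two terms. The space of constant sectional curvature $\kappa$ is a solution, which we call the vacuum. For $\kappa=0$ and $V=0$, \eqref{act} is the Euclidean form of the Lagrangian $R+R\gamma_0R+R_{\mu\nu}\gamma_2R^{\mu\nu}+R_{\mu\nu\rho\tau}\gamma_4R^{\mu\nu\rho\tau}$ of \cite{CM}, with
\be\label{dict}
F_0=-\gamma_0-\frac{\gamma_2}{D}-\frac{2\gamma_4}{D(D-1)}\,,\qquad F_2=-\gamma_2-\frac{4\gamma_4}{D-2}\,,\qquad F_4=-\gamma_4\,.
\ee
Four cases will recur.
\begin{itemize}
\item \emph{Einstein gravity}: $F_i=0$ and $V=0$.
\item \emph{Stelle gravity}: constant $F_i$ and $V=0$.
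\item \emph{Standard nonlocal quantum gravity}: $\kappa=0$ and
\be\label{std}
\gamma_0-\gamma_4=\frac{(D-2)(e^{\HH_0}-1)+D(e^{\HH_2}-1)}{4(D-1)\Delta}\,,\qquad \gamma_2+4\gamma_4=-\frac{e^{\HH_2}-1}{\Delta}\,.
\ee
The functions $\HH_{0,2}(\Delta)$ are entire and vanish at the origin, and $e^{\HH_{0,2}}$ approach polynomials of the same degree $n\geq2$ as $\Delta\to+\infty$. We take $\gamma_4/\Delta^{n-1}$ to have a finite limit, for instance $\gamma_4=0$. This covers the minimally and nonminimally coupled theories of \cite{CM} and, with $V\neq0$, the finite theories of \cite{MR}.
\item \emph{Positive nonlocal quantum gravity}: $\kappa<0$, with the form factors constructed in section \ref{sec5}.
\end{itemize}

Section \ref{sec2} fixes our assumptions. In section \ref{sec3}, we compute the propagator on the vacuum and find a sum rule between its spin-0 and spin-2 parts. In section \ref{sec4}, we show that the standard theory is unstable, both in the gauges of \cite{CM} and non-perturbatively, and that a bounded action requires a scalar with $m^2<-D\kappa$. In section \ref{sec5}, we realize every mass in the range $0\leq m^2<-D\kappa$ with a ghost-free theory obeying
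\be\label{main}
I[g]\geq0\,,\qquad I[e^{2\sigma}\hat g]\geq I_\EH[\hat g]+(D-1)(D-2)\int d^Dx\sqrt{\hat g}\,|\hat\nabla\sigma|^2
\ee
for all metrics $g$, $\hat g$ and all conformal factors $\sigma$, however large. Section \ref{sec6} discusses the scope of these results.

\section{Euclidean path integral}\label{sec2}

We consider the weight $e^{-S}$ on real, smooth Riemannian metrics. Unless stated otherwise, the manifold is closed and connected, and $\langle\,,\rangle$ is the $L^2$ product of tensors. For every metric, $\Delta$ is self-adjoint and non-negative on each tensor bundle, and $F(\Delta)$ is defined by the spectral theorem. Therefore, for continuous functions of polynomial growth and any smooth tensor $T$,
\be\label{spec}
F(x)\geq G(x)\ \text{ for all }x\geq0\qquad\Longrightarrow\qquad\langle T,F(\Delta)T\rangle\geq\langle T,G(\Delta)T\rangle\,.
\ee
The premise does not involve the metric. This is what will allow us to control the nonlocal terms without expanding them.

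We say that the theory \eqref{act} has \emph{order} $n$, with $n\geq2$ an integer, if the following conditions hold.
\begin{enumerate}
\item[(A)] The limits $f_i=\lim_{x\to+\infty}F_i(x)/x^{n-1}$ exist and are finite.
\item[(B)] Each term of $V$ has at most $2n+2$ derivatives, where $r$, $E$ and $W$ count as two.
\item[(C)] Neither of the following two numbers vanishes:
\be\label{kk}
k_0=-\frac{4(D-1)}{D-2}f_0-\frac{D-2}{D}f_2\,,\qquad k_2=f_2+4\,\frac{D-3}{D-2}f_4\,.
\ee
\end{enumerate}
We will see that (C) makes both spin components of the propagator fall off as $k^{-2n-2}$. These are the usual premises of power counting in asymptotically polynomial theories \cite{Tom97,Mod,MR}. The superficial degree of divergence at $\ell$ loops is at most $D\ell-(2n+2)(\ell-1)$, which for $n\geq D$ is negative beyond one loop. Super-renormalizability is always meant in this sense below.

\section{Tree-level propagator}\label{sec3}

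Quadratic actions of nonlocal gravity on (anti-)de Sitter spacetime were obtained in \cite{BKM,KKMR}. We give a short derivation in the form we need, for any $D$.

Let $\bar g$ have constant curvature $\kappa$ and decompose the fluctuation as \cite{York}
\be\label{york}
h_{\mu\nu}=h^\TT_{\mu\nu}+2\sigma\bar g_{\mu\nu}+\nabla_\mu\xi_\nu+\nabla_\nu\xi_\mu\,,
\ee
with $h^\TT$ transverse and traceless. The vector $\xi$ drops out of the quadratic part $I^{(2)}$ of the action because $\bar g$ is a solution. Since $r$, $E$ and $W$ vanish on $\bar g$, only their first variations are needed and $V$ does not contribute.

Denote by $s$ the Lichnerowicz Laplacian. At constant curvature it commutes with covariant derivatives and contractions \cite{Lic}. It equals $\Delta$ on scalars, $\Delta+2D\kappa$ on traceless symmetric tensors and $\Delta+4(D-1)\kappa$ on tensors of Weyl type. With
\be
s_g=2(D-1)\kappa\,,\qquad s_*=D\kappa\,,
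\ee
the standard variation formulas \cite{Bes} read
\begin{align}
I^{(2)}_\EH&=\tfrac14\langle h^\TT,(s-s_g)h^\TT\rangle-(D-1)(D-2)\langle\sigma,(s-s_*)\sigma\rangle\,,\\
\delta r&=2(D-1)(s-s_*)\sigma\,,\\
\delta E&=\tfrac12(s-s_g)h^\TT-(D-2)(\nabla\nabla\sigma)^\circ\,,
\end{align}
where $\circ$ denotes the traceless part. The two terms in $\delta E$ are orthogonal and remain so after applying a function of $s$. Bochner's formula gives
\be
\|(\nabla\nabla\sigma)^\circ\|^2=\frac{D-1}{D}\langle\sigma,s(s-s_*)\sigma\rangle\,.
\ee
Only $h^\TT$ contributes to $\delta W$. For this mode, the Bianchi identity is $\nabla^\mu\delta W_{\mu\nu\rho\tau}=\frac{D-3}{D-2}(\nabla_\rho\delta E_{\tau\nu}-\nabla_\tau\delta E_{\rho\nu})$. Moreover, any transverse traceless tensor $e$ satisfies
\be\label{comm}
\nabla^\rho\nabla_\tau e_{\rho\nu}=D\kappa\,e_{\tau\nu}\,.
\ee
Using the tracelessness of $\delta W$ and integrating by parts twice,
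\be
\|\delta W\|^2=-2\int d^Dx\sqrt{\bar g}\,\delta W^{\mu\nu\rho\tau}\nabla_\mu\nabla_\rho h^\TT_{\nu\tau}=\frac{D-3}{D-2}\langle h^\TT,(s-s_*)(s-s_g)h^\TT\rangle\,.
\ee
Adding all terms, we obtain
\be\label{I2}
I^{(2)}=\tfrac14\langle h^\TT,(s-s_g)K_2(s)h^\TT\rangle-(D-1)(D-2)\langle\sigma,(s-s_*)K_0(s)\sigma\rangle\,,
\ee
where
\begin{align}
K_2(s)&=1+(s-s_g)F_2(s-2D\kappa)+4\,\frac{D-3}{D-2}(s-s_*)F_4\big(s-4(D-1)\kappa\big)\,,\label{K2}\\
K_0(s)&=1-\frac{4(D-1)}{D-2}(s-s_*)F_0(s)-\frac{D-2}{D}\,s\,F_2(s-2D\kappa)\,.\label{K0}
\end{align}
In a theory of order $n$, $K_i(s)/s^n\to k_i$ as $s\to+\infty$. For the standard theory, \eqref{dict} and \eqref{std} give $K_{0,2}=e^{\HH_{0,2}}$, in agreement with \cite{CM}. That theory thus has order $n$ and $k_0>0$.

At $s=s_*$, the form factors $F_0$ and $F_4$ drop out and both \eqref{K2} and \eqref{K0} equal $1-(D-2)\kappa F_2(-D\kappa)$. Hence, for any choice of form factors,
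\be\label{sum}
K_0(D\kappa)=K_2(D\kappa)\,.
\ee

To read off the spectrum, we follow the method of \cite{Por} and add to $I^{(2)}$ a term $-\langle h_{\mu\nu},T^{\mu\nu}\rangle$, where the source is conserved and has trace $T$. Write
\be
T_{\mu\nu}=T^\TT_{\mu\nu}+\big\{\nabla_\mu\nabla_\nu+\bar g_{\mu\nu}[s-(D-1)\kappa]\big\}\psi\,,\qquad T=(D-1)(s-s_*)\psi\,.
\ee
The second term of $T_{\mu\nu}$ has squared norm $(D-1)\langle\psi,[s-(D-1)\kappa](s-s_*)\psi\rangle$. Eliminating $h^\TT$ and $\sigma$, the action becomes $-\mathcal A$, with
\be\label{amp}
\mathcal A=\Big\langle T_{\mu\nu},\frac{1}{(s-s_g)K_2}T^{\mu\nu}\Big\rangle-\frac1{D-1}\Big\langle T,\frac{1}{s-s_*}\Big[\frac{s-(D-1)\kappa}{(s-s_g)K_2}+\frac{1}{(D-2)K_0}\Big]T\Big\rangle.
\ee
For $\kappa\neq0$, the apparent pole at $s_*$ cancels by \eqref{sum}. The pole at $s_g$ is the massless graviton, with residue $[T_{\mu\nu}T^{\mu\nu}-T^2/(D-2)]/K_2(s_g)$. If the graviton is not a ghost and there is no other spin-2 pole, then
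\be\label{noghost}
K_2(s)>0\qquad\text{for all real }s\,.
\ee
A zero of $K_0$ at $s=-m^2$ is a scalar mode of squared mass $m^2$. If the zero is simple, it contributes $\varrho\,\langle T,(s+m^2)^{-1}T\rangle$ to $\mathcal A$, where
\be\label{res}
\varrho=\frac{1}{(D-1)(D-2)(m^2+D\kappa)K_0'(-m^2)}\,.
\ee
The scalar is an ordinary particle, and not a ghost, when $\varrho>0$.

\section{Conformal instability}\label{sec4}

In Einstein gravity, it is known that gauge fixing moves the negative modes without removing them \cite{Wet,Mor}, and that small, rapidly varying fluctuations suffice to make the action unbounded \cite{GHP,Wet}. We first apply the former observation to the argument of \cite{CM}. We then extend the latter to the full nonlocal action and draw its consequence for the spectrum.

\subsection{Gauge fixing}

Let $\kappa=0$. The gauge-fixing action of \cite{CM} is a quadratic form in $\chi_\mu=\partial^\nu h_{\mu\nu}-\lambda\partial_\mu h$, with a weight depending on three more parameters $\lambda_{1,2,3}$. One needs $\lambda\neq1$, since otherwise the gauge mode $h_{\mu\nu}=\partial_\mu\partial_\nu\phi$ is not fixed. The inequalities on $\lambda_{1,2}$ found in \cite{CM} make the gauge-fixed Euclidean action non-negative on the subspace $h_{\mu\nu}=\phi\,\delta_{\mu\nu}$. However, there are two scalar modes for each momentum, and convergence requires positivity on all their combinations. Consider
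\be\label{bad}
h_{\mu\nu}(k)=\Big(\delta_{\mu\nu}+\frac{D\lambda-1}{1-\lambda}\,\frac{k_\mu k_\nu}{k^2}\Big)\phi(k)\,.
\ee
This fluctuation has $\chi_\mu=0$ and differs from $\phi\,\delta_{\mu\nu}$ by a gauge transformation. By \eqref{I2}, for all values of the gauge parameters,
\be
I^{(2)}+I_{\rm gf}=-\tfrac14(D-1)(D-2)\,k^2K_0(k^2)\,|\phi(k)|^2\,.
\ee
For the three theories examined in \cite{CM}, this gives the following.
\begin{itemize}
\item \emph{Einstein gravity}: $K_0=1$, and there is a negative mode for every $k\neq0$.
\item \emph{Stelle gravity}: $K_0(0)=1$, and there is a negative mode for every small $k\neq0$.
\item \emph{Standard nonlocal quantum gravity}: $K_0=e^{\HH_0}$, and there is a negative mode for every $k\neq0$.
\end{itemize}
The Gaussian integral over real $h_{\mu\nu}$ therefore diverges in all these gauges. The Feynman rules are unaffected, since they only require the kinetic operator to be invertible.

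\subsection{Non-perturbative instability}

Take any theory of order $n$ and any metric $\hat g$, not necessarily a solution. Choose a coordinate chart and a smooth function $a\geq0$, not identically zero, with compact support in it. Set
\be\label{seq}
g_N=e^{2\sigma_N}\hat g\,,\qquad\sigma_N=N^{-n-1/2}\,a(x)\,(\cos Nx^1+c_N)\,.
\ee
We have $\sigma_N\geq0$ for $c_N=1$ and $\sigma_N\leq0$ for $c_N=-1$. By continuity, we can fix $c_N\in[-1,1]$ so that $\Vol(g_N)=\Vol(\hat g)$. Derivatives of $\sigma_N$ of order $j$ are $O(N^{j-n-1/2})$, so that $g_N\to\hat g$ in $C^n$. We evaluate $I[g_N]$ at large $N$ in three steps.

\emph{Curvature.} Let $\cR$ stand for any of the tensors $r$, $E$, $W$ of $g_N$. By the conformal transformation laws of the connection and of the curvature, each component of $\nabla^j\cR$ is a finite sum of terms of one type: a fixed smooth function, times a power of $e^{\sigma_N}$, times $p\geq0$ differentiated factors $\sigma_N$ carrying $d\leq j+2$ derivatives in total. Such a term is $O(N^{d-p(n+1/2)})$. Hence, uniformly on the manifold,
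\be\label{low}
\nabla^j\cR=O(1)\qquad\text{for }0\leq j\leq n-2\,.
\ee
For $j=n-1$, only the terms with $p=1$ and $d=n+1$ are unbounded. They come from the terms $2(D-1)\hat\Delta\sigma_N$ in $r$ and $-(D-2)(\hat\nabla\hat\nabla\sigma_N)^\circ$ in $E$. With $\zeta=dx^1$ and $\theta=Nx^1+(n+1)\pi/2$,
\begin{align}
\nabla^{n-1}r&=-2(D-1)\sqrt N\,a\cos\theta\;|\zeta|^2\,\zeta^{\otimes(n-1)}+O(1)\,,\nonumber\\
\nabla^{n-1}E&=-(D-2)\sqrt N\,a\cos\theta\;\zeta^{\otimes(n-1)}\otimes(\zeta\otimes\zeta)^\circ+O(1)\,,\label{top}\\
\nabla^{n-1}W&=O(1)\,.\nonumber
\end{align}
The quantity $\langle\cR,\Delta^{n-1}\cR\rangle$ is the squared norm of $\Delta^l\cR$ if $n-1=2l$, and of $\nabla\Delta^l\cR$ if $n-1=2l+1$. Both are contractions of $\nabla^{n-1}\cR$. Since $|(\zeta\otimes\zeta)^\circ|^2=(1-1/D)|\zeta|^4$ and $\cos^2\theta$ tends weakly to $1/2$,
\be\label{loc}
\begin{gathered}
\langle r,\Delta^{n-1}r\rangle=4(D-1)^2AN+o(N)\,,\qquad\langle W,\Delta^{n-1}W\rangle=O(1)\,,\\
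\langle E,\Delta^{n-1}E\rangle=\frac{(D-1)(D-2)^2}{D}AN+o(N)\,,
\end{gathered}
\ee
where $A=\frac12\int d^Dx\sqrt{\hat g}\,a^2|\zeta|^{2n+2}>0$.

\emph{Form factors.} By (A), for each $\epsilon>0$ there is a constant $C_\epsilon$ such that $|F_i(x)-f_ix^{n-1}|\leq\epsilon x^{n-1}+C_\epsilon$ for $x\geq0$. Applying \eqref{spec} to the metric $g_N$,
\be
\big|\langle\cR,F_i(\Delta)\cR\rangle-f_i\langle\cR,\Delta^{n-1}\cR\rangle\big|\leq\epsilon\,\langle\cR,\Delta^{n-1}\cR\rangle+C_\epsilon\|\cR\|^2\,.
\ee
The last term is bounded by \eqref{low}. Dividing by $N$, sending $N\to\infty$ and then $\epsilon\to0$, we see that the left-hand side is $o(N)$.

\emph{Local terms.} By \eqref{low}, $I_\EH[g_N]$ is bounded, and so is any term of $V$ whose factors $\nabla^j\cR$ all have $j\leq n-2$. If one factor has $j\geq n-1$, integrate by parts until it has $j=n-1$. By (B), the other factors then share at most $n+1$ derivatives. There are at least two of them and each counts at least two, so each is bounded by \eqref{low}. Thus $\int\sqrt{g_N}\,V=O(\sqrt N)$.

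Combining the three steps with the definition \eqref{kk} of $k_0$,
\be\label{asym}
I[g_N]=-(D-1)(D-2)\,k_0\,A\,N+o(N)\,.
\ee

\begin{result}\label{r1}
In a theory of order $n$ with $k_0>0$, and in particular in standard nonlocal quantum gravity, the action is unbounded from below in every $C^n$ neighbourhood of every metric, within the conformal class of that metric and at fixed volume.
\end{result}

Along \eqref{seq}, the curvature converges uniformly to that of $\hat g$ and the whole divergence comes from the form factors. The proposal in \cite{CM} to carry over the cancellation mechanism of \cite{DL} assumed instead that the leading divergence comes from the Einstein--Hilbert term. No addition to the action that is continuous in the $C^n$ topology can compensate \eqref{asym}, whether it originates in the measure or elsewhere. This excludes a two-derivative kinetic term for $\sigma$, as well as any continuous function of the Riemann tensor, however fast it grows.

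\subsection{Mass bound}

Suppose now that the action is bounded from below. By result \ref{r1} and (C), $k_0<0$, so that $K_0(s)$ is negative at large $s$. On the other hand, the sum rule \eqref{sum} and the no-ghost condition \eqref{noghost} give $K_0(D\kappa)>0$. Therefore, $K_0$ has a real zero $s=-m^2>D\kappa$.

For $\kappa<0$ we can say more if a closed manifold of constant curvature $\kappa$ is a local minimum of $I$ in its conformal class. Taking $\sigma$ constant in \eqref{I2} then gives $K_0(0)\leq0$, so that there is a zero in the interval $(D\kappa,0]$.

\begin{result}\label{r2}
Let a theory of order $n$ satisfy \eqref{noghost}. If its action is bounded from below on the metrics of a given volume in even one conformal class, then the spectrum on the vacuum contains a scalar with
\be\label{mass}
m^2<-D\kappa\,.
\ee
For $\kappa\geq0$, this is a tachyon. If $\kappa<0$ and, in addition, a closed constant-curvature vacuum is a local minimum in its conformal class, there is a scalar with $0\leq m^2<D|\kappa|$.
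\end{result}

Condition (B) cannot simply be dropped. By (A) and \eqref{spec}, the form-factor terms are bounded from below by $-C\sum_\cR(\|\cR\|^2+\|\nabla^{n-1}\cR\|^2)$. The potential $V=\sum_\cR(|\cR|^4+|\nabla^{n-1}\cR|^4)$ thus bounds the action at fixed volume without changing the propagator. However, it has $4n+4$ derivatives and destroys the power counting.

\section{Conformal stability}\label{sec5}

Result \ref{r2} leaves a window open in anti-de Sitter spacetime, and there are local precedents for it in four dimensions. Pure $R^2$ gravity, with the sign that makes its Euclidean action positive, has ghost-free anti-de Sitter vacua \cite{AG}, and a related anti-de Sitter branch appears in the stability analysis of \cite{Tac}. These models have a two-derivative spin-2 sector. In geometry, it is known that metrics of constant negative scalar curvature minimize $\int\sqrt g\,|R|^{D/2}$ in their conformal class \cite{BCG,LeB}, and local minima of quadratic curvature functionals were studied in \cite{GV}.

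We will bound the nonlocal action by this functional of $R$. The difficulty is that, once the poles of the propagator are prescribed, the form factors are fixed by \eqref{K2} and \eqref{K0}, and the growth of $F_2$ needed for renormalizability lowers $F_0$.

\subsection{Form factors}

Choose units where $\kappa=-1$, and parameters
\be\label{par}
n\geq D\,,\qquad0\leq m^2<D\,,\qquad M^2\geq5(D-2)\,4^n\,.
\ee
The last condition says that the nonlocality length $1/M$ is short compared with the curvature radius. We use the entire, zero-free functions of Tomboulis \cite{Tom97},
\be
\Phi_j(u)=\exp\Big[\frac12\int_0^{u^{2j}}dt\,\frac{1-e^{-t}}{t}\Big].
\ee
They are positive on the real axis, increase for $u\geq0$ from $\Phi_j(0)=1$, and approach $e^{\gamma_{\rm E}/2}|u|^j$ exponentially fast as $u\to\pm\infty$, where $\gamma_{\rm E}$ is Euler's constant. We prescribe
\be\label{pres}
K_2(s)=\frac{\Phi_n\big((s+2D)/M^2\big)}{\Phi_n(2/M^2)}\,,\qquad K_0(s)=-\frac{s+m^2}{D-m^2}\,B(s)\,,
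\ee
where
\be
B(s)=K_2(-D)\,\Phi_{n-1}\Big(\frac{s+D}{M^2}\Big)\,.
\ee
By \eqref{K2} and \eqref{K0}, these functions are produced by $F_4=0$ and
\begin{align}
F_2(x)&=\frac{1}{x-2}\Big[\frac{\Phi_n(x/M^2)}{\Phi_n(2/M^2)}-1\Big],\label{F2}\\
F_0(x)&=\frac{D-2}{4(D-1)(x+D)}\Big[1+\frac{x+m^2}{D-m^2}B(x)-\frac{D-2}{D}\,x\,F_2(x+2D)\Big].\label{F0}
\end{align}
Both are entire. The bracket in \eqref{F2} vanishes at $x=2$, and the one in \eqref{F0} vanishes at $x=-D$ because $B(-D)=K_2(-D)=1+(D-2)F_2(D)$.

To define the potential, let $y=r/\bar R=R/\bar R-1$, $q=\lceil D/2\rceil$ and $X_+=\max(X,0)$. Let $P(y)=\sum_{j=0}^3\binom{D/2}{j}y^j$ be the cubic Taylor polynomial of $(1+y)^{D/2}$, and set
\be\label{V}
V=2(D-1)\Big[\binom{D/2}{3}y^3+c_D\,(y^4+y^{2q})\Big],\qquad c_D=\sup_{y\neq0}\frac{(1+y)_+^{D/2}-P(y)}{y^4+y^{2q}}\,.
\ee
The ratio is continuous for $y\neq0$, bounded near $y=0$ and tends to zero at infinity, so $c_D$ is finite. In four dimensions $P=(1+y)^2$, $c_4=0$ and the potential vanishes.

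This theory has order $n$. Condition (A) follows from \eqref{F2} and \eqref{F0}, and (B) holds because $4q\leq2D+2\leq2n+2$. Condition (C) holds with $k_2>0$ and $k_0<0$ by \eqref{pres}.

The function $K_2$ has no complex zeros and is positive on the real axis. The only zero of $K_0$ is $s=-m^2$, where \eqref{res} gives
\be
\varrho=\frac{1}{(D-1)(D-2)B(-m^2)}>0\,.
\ee
Thus the spectrum consists of the massless graviton and one scalar, with no ghost and no tachyon. Moreover, $I-I_\EH$ is at least quadratic in $r$ and $E$. Every Einstein metric with $R=\bar R$ is therefore a solution, on which $I=I_\EH$.

\subsection{Positivity of the action}

We first bound the form factors on the half-line $x\geq0$. Since $\Phi_n$ increases there, the bracket in \eqref{F2} has the sign of $x-2$ and
\be\label{F2pos}
F_2(x)\geq0\,.
\ee
For $F_0$ we need quantitative estimates. For $t>0$,
\be
\frac1{1+t}\leq\frac{1-e^{-t}}t\leq\min\Big(1,\frac1t\Big)\,.
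\ee
Integrate from $0$ to $w=u^{2j}$. The lower bound gives $\Phi_j^2\geq1+w$. The upper bound gives $\Phi_j^2\leq e^w$ for $w\leq1$ and $\Phi_j^2\leq ew$ for $w\geq1$, hence $\Phi_j^2\leq1+4w$ in both cases. Taking square roots and using $\sqrt2-1>2/5$, we find for $u\geq0$
\be\label{Phi}
\tfrac25\,\mu_j(u)\leq\Phi_j(u)-1\leq2\mu_j(u)\,,\qquad\mu_j(u)=\min(u^j,u^{2j})\,.
\ee
Also, $\mu_n(2u)\leq4^n\mu_n(u)\leq4^nu\,\mu_{n-1}(u)$.

Now put $u=(x+D)/M^2$. Since $x+2D\leq2M^2u$, $x+2D-2\geq M^2u$ and $\Phi_n(2/M^2)\geq1$,
\begin{align}
(D-2)F_2(x+2D)&\leq(D-2)\frac{\Phi_n(2u)-1}{M^2u}\leq\frac{2(D-2)4^n}{M^2}\,\mu_{n-1}(u)\nonumber\\
&\leq\Phi_{n-1}(u)-1\leq B(x)-1\,.\label{key}
\end{align}
In the second line we used \eqref{par}, \eqref{Phi} and $K_2(-D)\geq1$. The bracket in \eqref{F0} is therefore at least
\be
1+\frac{x+m^2}{D-m^2}B-\frac xD(B-1)=\frac{x+D}{D-m^2}+(B-1)\frac{m^2(x+D)}{D(D-m^2)}\geq\frac{x+D}{D-m^2}\,,
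\ee
and we conclude that
\be\label{F0pos}
F_0(x)\geq\frac{D-2}{4(D-1)(D-m^2)}\,.
\ee

Let $g$ be any metric. By \eqref{spec}, we can only lower $I[g]$ if we drop the term in $F_2$ and replace $F_0$ by the constant in \eqref{F0pos}. With $\bar R=-D(D-1)$, the remaining terms besides $V$ are
\be
2\Lambda-R=2(D-1)\Big(1+\frac D2y\Big)\,,\qquad\frac{(D-2)\,r^2}{4(D-1)(D-m^2)}=2(D-1)\Big[\binom{D/2}2+\eta\Big]y^2\,,
\ee
where
\be
\eta=\frac{D(D-2)}8\,\frac{m^2}{D-m^2}\geq0\,.
\ee
Together with $V$, they add up to $2(D-1)[P(y)+c_D(y^4+y^{2q})+\eta y^2]$. By the definition of $c_D$,
\be\label{pos}
I[g]\geq2(D-1)\int d^Dx\sqrt g\,\Big[\Big(\frac R{\bar R}\Big)_+^{D/2}+\eta\Big(\frac R{\bar R}-1\Big)^2\Big]\geq0\,.
\ee

Finally, write $g=e^{2\sigma}\hat g$ with arbitrary $\hat g$ and $\sigma$, and let $X=e^{2\sigma}R/\bar R$. Then $\sqrt g\,(R/\bar R)_+^{D/2}=\sqrt{\hat g}\,X_+^{D/2}$. The convex function $X_+^{D/2}$ lies above its tangent at $X=1$, so that
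\begin{align}
2(D-1)X_+^{D/2}&\geq2(D-1)\Big[1+\frac D2(X-1)\Big]=2\Lambda-e^{2\sigma}R\nonumber\\
&=2\Lambda-\hat R-2(D-1)\hat\Delta\sigma+(D-1)(D-2)|\hat\nabla\sigma|^2\,.
\end{align}
The Laplacian integrates to zero and \eqref{pos} yields
\be\label{gauss}
I[e^{2\sigma}\hat g]\geq I_\EH[\hat g]+(D-1)(D-2)\int d^Dx\sqrt{\hat g}\,|\hat\nabla\sigma|^2+2(D-1)\eta\int d^Dx\sqrt g\,y^2\,.
\ee
The second term is the kinetic term of the conformal mode in Einstein gravity, with its sign reversed. No expansion in $\sigma$ has been made.

\begin{result}\label{r3}
For every $D\geq3$ and all parameters \eqref{par}, the theory defined by $F_4=0$, \eqref{F2}, \eqref{F0} and \eqref{V} is power-counting super-renormalizable. On anti-de Sitter spacetime it propagates only the massless graviton and a scalar of mass $m$, both with positive residue. Its Euclidean action obeys \eqref{pos} and \eqref{gauss}, and hence \eqref{main}, for all metrics on all closed manifolds. In particular, every mass in the interval $0\leq m^2<D|\kappa|$ of result \ref{r2} is attained.
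\end{result}

\subsection{Minima and convergence}

We draw four consequences, taking $m^2>0$ so that $\eta>0$. Below, $\bar g$ is an Einstein metric with $R=\bar R$.

\begin{itemize}
\item \emph{Minimum in the conformal class.} Since $I[\bar g]=I_\EH[\bar g]$, \eqref{gauss} gives $I[e^{2\sigma}\bar g]\geq I[\bar g]$. Equality forces $\sigma$ to be constant and $y=0$, that is, $\sigma=0$. Thus $\bar g$ is the unique global minimum in its conformal class.

The inequality also holds on complete noncompact Einstein manifolds, such as Euclidean anti-de Sitter space and its black holes, for $\sigma$ of compact support. In that case $r$ and $E$ have compact support, $\Delta$ is essentially self-adjoint, and the same proof applies to the difference of the two actions.

\item \emph{Minimum among all metrics.} The Yamabe invariant $Y$ of a manifold is the supremum, over conformal classes, of the infimum of $\Vol^{2/D-1}\int\sqrt g\,R$ in each class. It is known that $Y=\bar R\,\Vol(\bar g)^{2/D}$ when $\bar g$ is a closed hyperbolic three-manifold, by Perelman's work \cite{KL,And}, or a closed K\"ahler--Einstein four-manifold of negative scalar curvature \cite{LeB}.

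In these cases every conformal class has a negative infimum. It is attained by a metric $\hat g$ of constant scalar curvature \cite{Bes}, which we scale to $\hat R=\bar R$. Then $\bar R\,\Vol(\hat g)^{2/D}\leq Y$ means that $\Vol(\hat g)\geq\Vol(\bar g)$. For any $g$ in the class of $\hat g$,
\be
I[g]\geq I_\EH[\hat g]=2(D-1)\Vol(\hat g)\geq2(D-1)\Vol(\bar g)=I[\bar g]\,.
\ee
On these manifolds, the Einstein metric is an absolute minimum of the full nonlocal action.

\item \emph{Perturbation theory.} Let $\bar g$ be closed and hyperbolic. As in \cite{Koi}, \eqref{comm} implies
\be
0\leq\tfrac12\|\nabla_\mu h^\TT_{\nu\rho}-\nabla_\nu h^\TT_{\mu\rho}\|^2=\langle h^\TT,(\Delta-D)h^\TT\rangle\,,
\ee
so that $s-s_g=\Delta-2\geq D-2$ on these modes. On scalars, $s\geq0$ and $-(s+D)K_0(s)>0$. Both terms in \eqref{I2} are then positive definite.

Add the de Donder gauge-fixing term $\langle\chi,\mathcal G\chi\rangle$, with $\chi_\mu=\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h$ and any positive weight $\mathcal G$. On a pure gauge mode $\chi=-(\Delta+D-1)\xi$, which vanishes only for $\xi=0$. The gauge-fixed quadratic action is thus positive on \emph{every} nonzero real fluctuation, and no mode needs to be rotated.

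\item \emph{Integral over the conformal factor.} Fix any $\hat g$ and regularize by taking $\sigma=\sigma_0+\sigma'$, where $\sigma_0$ is constant and $\sigma'$ lies in a finite-dimensional space $\cV$ of smooth functions of zero mean. By \eqref{gauss},
\be\label{Z}
\int_\cV d\sigma'\,e^{-S[e^{2\sigma}\hat g]}\leq e^{-\frac12M_{\rm Pl}^2I_\EH[\hat g]}\int_\cV d\sigma'\,e^{-\frac12M_{\rm Pl}^2(D-1)(D-2)\|\hat\nabla\sigma'\|^2}<\infty\,.
\ee
The ratio of the interacting integral to the free one is bounded independently of the cutoff $\cV$ and of $\sigma_0$.

The constant mode can be integrated too. The bracket in \eqref{pos} has a positive minimum, so $I\geq v\Vol(g)\geq v\Vol(\hat g)\,e^{D\sigma_0}$ for some $v>0$, where the second step is Jensen's inequality. The DeWitt metric $\int\sqrt{\hat g}\,e^{D\sigma}(\delta\sigma)^2$ induces on $\mathbb R\oplus\cV$ a density bounded by a constant times $e^{b(\sigma_0+\max\sigma')}$, with $b=D(1+\dim\cV)/2$. Bounding $I$ by the average of the volume bound and \eqref{main}, the integrand is dominated by a product of two integrable factors: $\exp(b\sigma_0-ce^{D\sigma_0})$ with $c>0$, and a Gaussian in $\sigma'$ times $e^{b\max\sigma'}$. Hence the regularized integral converges on the real contour in every conformal class.
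\end{itemize}

\section{Discussion}\label{sec6}

We asked whether nonlocal gravity can be at once renormalizable by power counting, free of ghosts and tachyons, and bounded from below in Euclidean signature. Among the theories \eqref{act} obeying (A)--(C), with the graviton as the only spin-2 mode, such a theory exists if and only if the vacuum has negative curvature. A light scalar is then unavoidable, and the upper bound $m^2<D|\kappa|$ on its mass cannot be improved.

Compared with \cite{CM}, the stability found here is gauge independent and holds on arbitrary backgrounds, for fluctuations of any size. It holds, however, for a different theory. The theories of \cite{CM} are unstable on real Euclidean metrics, so a Lorentzian definition or a complex contour \cite{GHP,MM,Mar} remains the natural option for them. Our results do not constrain those definitions. Nor is the positive theory a model of our universe, since its vacuum is anti-de Sitter and its scalar mediates a long-range force of gravitational strength. Result \ref{r2} shows that a better choice of form factors cannot give a stable flat or de Sitter vacuum, or a heavy scalar.

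Several questions remain. Our bounds concern the bare action and the regularized conformal integral, the latter without Faddeev--Popov determinants. We have not constructed the continuum measure, the integral over conformal classes or the sum over topologies, and we have not computed the one-loop counterterms. As usual in this class of theories \cite{HKN}, the absence of ghosts is established on the chosen vacuum only. Exponentially growing form factors violate (A) and are not covered by results \ref{r1} and \ref{r2}. Finally, the proof that hyperbolic metrics are absolute minima would extend to $D\geq4$ if they realize the Yamabe invariant, as conjectured by Schoen.

\end{document}
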